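\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\RP}{\mathbb R^+}
\newcommand{\Si}{\Sigma}
\newcommand{\MD}{\mathcal D}
\newcommand{\ME}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\hu}{\hat u}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

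\begin{document}

\title[The extended Bogomolny equations: an elementary proof]
{An Elementary Proof of the Kobayashi--Hitchin Correspondence for the
Extended Bogomolny Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He and Mazzeo which classifies
solutions of the extended Bogomolny equations on $\Si\times\RP$, with a Nahm
pole and possibly knot singularities, by stable $SL(2,\RR)$ Higgs bundles.
Existence follows from one explicit barrier depending only on the distance to
the boundary. Uniqueness follows from an ordinary differential equation and
the maximum principle. No boundary regularity theory is used. The same method
gives their theorem on $\CC\times\RP$.
\end{abstract}
\maketitle

\section{Introduction}

Witten \cite{W} has proposed that the Jones polynomial of a knot counts
solutions of the Kapustin--Witten equations on a four-dimensional half-space,
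with a singular boundary condition in which the knot is encoded. Gaiotto and
Witten \cite{GW} approached this count by stretching the knot until its strands
are parallel. The problem then descends to $\Si\times\RP_y$, where $\Si$ is a
Riemann surface, and the strands become points of $\Si\times\{0\}$. The reduced
system is known as the extended Bogomolny equations:
\begin{equation}\label{EBE}
F_A-\phi\wedge\phi=\star d_A\phi_1,\qquad
d_A\phi+\star[\phi,\phi_1]=0,\qquad d_A^{\star}\phi=0.
\end{equation}
Here $A$ is an $SU(2)$ connection, $\phi$ is an adjoint-valued $1$-form with no
$dy$ component, and $\phi_1$ is an adjoint-valued function. Signs are as in
\cite{HM2}.

Let $\Si$ be closed, of genus $g\ge2$. The moduli space $\MM$ of stable
$SL(2,\RR)$ Higgs bundles consists of the isomorphism classes of stable pairs
\begin{equation}\label{real}
\ME=L^{-1}\oplus L,\qquad \vp=\mat0\alpha\beta0,\qquad
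\alpha\in H^0(L^{-2}K),\quad\beta\in H^0(L^2K).
\end{equation}
It is the union of the Hitchin component $\MM^{\Hit}$, where $L^2=K$ and
$\alpha=1$, and its complement $\MM^{\Hit^c}$. We consider solutions of
\eqref{EBE} which converge to an irreducible flat $SL(2,\RR)$ connection as
$y\to\infty$, and so determine a point of $\MM$. Let $\MM_{\NP}$ be the set of
gauge classes of those with a Nahm pole at $y=0$ and no knots. Let $\MM_{\KS}$
be the set of gauge classes of those which have knot singularities, have their
limit in $\MM^{\Hit^c}$, and are compatible with the splitting in \eqref{real}.
These terms are defined in Section 3. Passing to the limit gives maps
\[
I_{\NP}:\MM_{\NP}\to\MM,\qquad I_{\KS}:\MM_{\KS}\to\MM^{\Hit^c}.
\]
We reprove the main theorem of He and Mazzeo \cite{HM1}, whose first part was
conjectured in \cite{GW}.

\begin{theorem}\label{main}
(i) The map $I_{\NP}$ is a bijection onto $\MM^{\Hit}$.

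(ii) Represent a point of $\MM^{\Hit^c}$ by \eqref{real} with $\deg L\ge0$. If
$\beta\not\equiv0$, its fibre under $I_{\KS}$ has exactly two elements. Their
knots, with multiplicity, are the zeros of $\alpha$ and of $\beta$
respectively. If $\beta\equiv0$, the fibre has exactly one element, with knots
at the zeros of $\alpha$.
\end{theorem}

In \cite{HM1} the map $I_{\KS}$ is said to be two-to-one, with no mention of
the locus $\beta\equiv0$, which meets $\MM^{\Hit^c}$ when $g\ge3$. The
exception is necessary, as we shall see.

The proof in \cite{HM1} corrects an approximate solution to infinite order at
each face of a blowup of $\Si\times\RP$. It then assembles barriers from
several pieces, one of which involves the ground state of a singular operator
on a hemisphere. Uniqueness is deduced from the polyhomogeneity theorems of
Mazzeo and Witten \cite{MW1,MW2}, with a Poisson kernel argument at the knots.
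The sequel \cite{HM2} treats $SL(n+1,\CC)$ by the continuity method, and
Dimakis \cite{Dim} adapts this to $\CC\times\RP$. Both also rest on degenerate
elliptic theory.

Two observations make all of this unnecessary for Theorem \ref{main}.
\begin{enumerate}
\item Patching the model solutions leaves an error $O(1/y)$, uniformly up to
the knots. The nonlinearity is monotone, so this error is absorbed by one
concave function of $y$, namely a multiple of $1-e^{-\sqrt y}$.
\item The error $O(y^{\ep-1})$ allowed by the boundary condition is integrable
in $y$. Hence parallel transport in the $y$ direction can be compared with that
of the model, again uniformly up to the knots. It follows that a complex gauge
equivalence between two solutions becomes unitary at $y=0$.
\end{enumerate}
Beyond these we need only Hitchin's theorem, the maximum principle and textbook
elliptic estimates. We do not reprove the polyhomogeneity of solutions, which
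is no part of Theorem \ref{main}.

The second theorem of \cite{HM1} is obtained in the same way. In its statement
$U_d$ is the model solution \eqref{Un} and $R^2=|z|^2+y^2$.

\begin{theorem}\label{plane}
Let $P(z)=\prod(z-p_j)^{n_j}$ have degree $d\ge1$. The equation
$\Delta u=|P|^2e^{2u}$ on $\CC\times\RP$ has exactly one solution such that
$u-U_d\to0$ as $R\to\infty$ and the associated solution of \eqref{EBE}
satisfies the generalized Nahm pole condition, with knots of order $n_j$ at the
$p_j$.
\end{theorem}

Several ingredients are taken from earlier work. The operator formalism, the
models and the vanishing line bundle are from \cite{W,GW}. The scalar
reduction, the patched model and the use of barriers are from \cite{HM1}, where
$y^\ep$ serves as a barrier away from the knots. So is the use of Donaldson's
subharmonic distance \cite{Don}. A first approximation with error $O(1/y)$
appears in \cite{Dim}, where it is then improved to infinite order. Sun
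\cite{Sun} adds functions of $y$ to the solution from \cite{HM1} to get
barriers for a different problem at infinity. Lemma \ref{ode} is a version with
parameters of Levinson's asymptotic integration theorem \cite{Lev}.

\section{Preliminaries}

\subsection{The Higgs bundle of a solution}
Write the metric as $g_0^2|dz|^2+dy^2$ with $z=x_2+ix_3$, and set
\[
\Delta_0=\pa_2^2+\pa_3^2,\qquad \Delta=g_0^{-2}\Delta_0+\pa_y^2,\qquad
\sigma=\mat100{-1},\qquad \mathsf e=\mat0100 .
\]
The fields are smooth for $y>0$. They act on a rank two Hermitian bundle $E$
with trivialized determinant, so that $s\wedge s'$ is a number for vectors
$s,s'$ in one fibre. Put $\vp_z=\phi_2-i\phi_3$, $\vp=\vp_z\,dz$ and
$\psi=-i\phi_1$, and note that $\psi$ is Hermitian. Written in components,
\eqref{EBE} says that the operators
\[
\MD_1=\na_2+i\na_3,\qquad \MD_2=\vp_z,\qquad \MD_3=\na_y+\psi
\]
commute and that
\begin{equation}\label{moment}
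g_0^{-2}\bigl(iF_{23}+\tfrac12[\vp_z,\vp_z^*]\bigr)+\na_y\psi=0.
\end{equation}
Thus $\MD_1$ and $\MD_2$ make each slice $\Si\times\{y\}$ carry a Higgs bundle.
We call the one at $y=1$ the Higgs bundle $(\ME,\vp)$ of the solution. Parallel
transport by $\MD_3$ gives isomorphisms $T_y$, of determinant one, from
$(\ME,\vp)$ to the Higgs bundles on the other slices. The word \emph{parallel}
always refers to $\MD_3$.

\subsection{Diagonal metrics}
Conversely, pull back a Higgs bundle \eqref{real} to $\Si\times\RP$ and let
$\MD_3=\pa_y$. A Hermitian metric $H$ of determinant one then determines fields
$(A,\phi,\phi_1)$ for which the $\MD_i$ commute. Choose dual holomorphic frames
of $L^{-1}$ and $L$, write $\alpha=a\,dz$ and $\beta=b\,dz$, and suppose that
$H=\diag(e^w,e^{-w})$. In the corresponding unitary frame,
\begin{equation}\label{fields}
A=\tfrac12(\pa w-\bar\pa w)\,\sigma,\qquad
\vp_z=\mat0{ae^{w}}{be^{-w}}0,\qquad \psi=-\tfrac12(\pa_yw)\,\sigma,
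\end{equation}
where $\pa$ and $\bar\pa$ act along $\Si$. Since
$iF_{23}=-\frac12(\Delta_0w)\sigma$, equation \eqref{moment} becomes
\begin{equation}\label{local}
\Delta w=g_0^{-2}\bigl(|a|^2e^{2w}-|b|^2e^{-2w}\bigr).
\end{equation}

\section{Boundary Conditions}

\subsection{The limit as $y\to\infty$}
A rank two Higgs bundle with trivial determinant is \emph{stable} if its
$\vp$-invariant line subbundles have negative degree. A nonzero morphism
between two stable ones is an isomorphism, so their endomorphisms are scalars.
The Hitchin equations are the $y$-independent case of \eqref{EBE} with
$\phi_1=0$.

\begin{theorem}[Hitchin \cite{Hit}]\label{hitchin}
The Higgs bundle of an irreducible solution of the Hitchin equations is stable.
A stable Higgs bundle carries exactly one metric $H_\infty$ of determinant one
which solves these equations.
\end{theorem}

For a stable pair \eqref{real}, the automorphism $i\sigma$ of $\ME$ changes
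$\vp$ to $-\vp$. The equations do not see this sign, so $i\sigma$ preserves
$H_\infty$. Hence $H_\infty=\diag(h,h^{-1})$. Also, the unordered pair of
summands in \eqref{real} depends only on $(\ME,\vp)$. Indeed, two such
splittings give two involutions which anticommute with $\vp$, and their product
must be a scalar.

We say that a solution \emph{converges as $y\to\infty$} if, in some gauge,
$\phi_1\to0$ and the restrictions of $(A,\phi)$ to the slices tend uniformly to
a solution $(A_\infty,\phi_\infty)$ of the Hitchin equations. As in \cite{HM1},
the limit is required to be irreducible. No rate is assumed. The next lemma is
the usual argument that moduli spaces of stable objects are separated.

\begin{lemma}\label{infinity}
For such a solution, every sequence $y_k\to\infty$ has a subsequence along
which $T_{y_k}$ converges uniformly to an isomorphism, of determinant one, from
$(\ME,\vp)$ to the Higgs bundle $(\ME_\infty,\vp_\infty)$ of the limit.
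\end{lemma}

\begin{proof}
Let $S\subset\ME$ be a nonzero invariant holomorphic subbundle. Let
$f_k=c_kT_{y_k}|_S$, where $c_k>0$ is chosen so that $\sup|f_k|=1$. Then
$\bar\pa_{A_\infty}f_k$ and $\vp_\infty f_k-f_k\vp$ tend to zero uniformly. By
the elliptic estimate on $\Si$, the $f_k$ are bounded in $W^{1,4}$. So a
subsequence converges uniformly to a nonzero morphism of Higgs bundles
$f:S\to\ME_\infty$.

If $S$ has rank one, the image of $f$ generates an invariant line subbundle of
degree at least $\deg S$, and therefore $\deg S<0$. Thus $(\ME,\vp)$ is stable.
Now take $S=\ME$. Then $f$ is an isomorphism, so $c_k^2=\det f_k$ has a nonzero
limit, and $T_{y_k}$ itself converges.
\end{proof}

In particular, $I_{\NP}$ and $I_{\KS}$ send a solution to the class of its own
Higgs bundle $(\ME,\vp)$.

\subsection{The Nahm pole and knot singularities}
For an integer $n\ge0$, Witten's model \cite{W} on $\CC\times\RP$ is
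\begin{equation}\label{Un}
\begin{gathered}
U_n=-\log(y\rho_n),\\
\rho_n=\frac{(R+y)^{n+1}-(R-y)^{n+1}}{2(n+1)y}
=\frac1{n+1}\sum_{0\le2k\le n}\binom{n+1}{2k+1}R^{n-2k}y^{2k}.
\end{gathered}
\end{equation}
It satisfies
\begin{equation}\label{modeleq}
(\Delta_0+\pa_y^2)U_n=|z|^{2n}e^{2U_n}.
\end{equation}
To check this, put $y=|z|\sinh t$. Then
$e^{-U_n}=|z|^{n+1}\sinh((n+1)t)/(n+1)$, while $t$ and $\log|z|$ are harmonic
for $z\neq0$ and $|\na t|=1/|z|$.

The function $\rho_n$ is smooth and positive on $\RR^3\setminus\{0\}$,
homogeneous of degree $n$, and even in $y$. It is nondecreasing in $y\ge0$ and
equals $|z|^n$ at $y=0$. Therefore, on bounded sets,
\begin{equation}\label{facts}
\begin{gathered}
|z|^ne^{U_n}\le 1/y,\qquad e^{-U_n}=O(y),\qquad \Delta_0U_n=O(R^{-2}),\\
e^{U_n(z,t)-U_n(z,y)}\le y/t\quad\text{for }y\le t.
\end{gathered}
\end{equation}
Moreover, on $\{z\ne0\}$ the function
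\[
W_n=\log\bigl(|z|^n/\rho_n\bigr)
\]
is smooth up to $y=0$ and locally $O(y^2)$.

At each $p\in\Si$, fix a holomorphic coordinate $z$ centred at $p$ with
$g_0(0)=1$.

\begin{definition}\label{bc}
A solution satisfies the \emph{generalized Nahm pole condition} if the
following holds at every $p\in\Si$. There are an integer $n\ge0$, a number
$\ep\in(0,1)$ and an $SU(2)$ frame near $(p,0)$ in which
\[
A=\tfrac12(\pa U_n-\bar\pa U_n)\,\sigma,\qquad
g_0^{-1}\vp_z=z^ne^{U_n}\mathsf e,\qquad
\psi=-\tfrac12(\pa_yU_n)\,\sigma
\]
up to errors $O(y^{\ep-1})$. If $n>0$, then $p$ is a \emph{knot} of order $n$.
If there are no knots, this is the \emph{Nahm pole condition}.
\end{definition}

This is the condition of \cite[\S3]{HM1}, with $\vp$ measured against the
coframe $g_0\,dz$. Another choice of coordinate alters the model only by a
diagonal gauge transformation and a bounded error. We assume nothing about
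derivatives of the errors. The solutions we construct satisfy the same bounds
after any number of derivatives $y\na$, so imposing such bounds would not change
the moduli spaces.

\subsection{The vanishing line bundle}
In this subsection we work in the frame of Definition \ref{bc} and write
$U=U_n$. All estimates are uniform in $z$ near $0$, including $z=0$.

\begin{lemma}\label{ode}
Near $(p,0)$ there is a continuous parallel frame whose matrix is
\[
X=G\,e^{U\sigma/2},\qquad G=1+O(y^\ep),\qquad \det X=1.
\]
Its second column $\ell$ satisfies
\begin{equation}\label{normal}
\vp_z\ell\wedge\ell=g_0z^n.
\end{equation}
\end{lemma}

\begin{proof}
We have $\MD_3=\pa_y-\frac12(\pa_yU)\sigma+B$, where $B=O(y^{\ep-1})$ is
trace-free. So $\MD_3X=0$ is equivalent to
$\pa_yG=\frac12(\pa_yU)[\sigma,G]-BG$. This holds on $0<y\le\delta$ if
\begin{align*}
G_{jj}(y)&=1-\int_0^y(BG)_{jj}(t)\,dt\qquad(j=1,2),\\
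G_{12}(y)&=-\int_0^ye^{U(y)-U(t)}(BG)_{12}(t)\,dt,\\
G_{21}(y)&=\int_y^\delta e^{U(t)-U(y)}(BG)_{21}(t)\,dt.
\end{align*}
By \eqref{facts}, the exponential is at most $1$ in the second line and at most
$y/t$ in the third. Hence each integral is bounded by $Cy^\ep\sup|G|$. For small
$\delta$ the right side is therefore a contraction on bounded continuous matrix
functions of $(z,y)$, and its fixed point is $1+O(y^\ep)$.

Both $\det X$ and $\vp_z\ell\wedge\ell$ are independent of $y$. We evaluate them
by letting $y\to0$, using $\det X=\det G$ and
$g_0^{-1}\vp_z\ell\wedge\ell=z^nG_{22}^2+O(y^{\ep-1}e^{-U})$.
\end{proof}

Let $V\subset\ME$ be the set of vectors $\xi$ such that $|T_y\xi|\to0$ as
$y\to0$. Since $U\to+\infty$, the lemma shows that $V$ is the line spanned by
$\ell$ in each fibre. It is called the \emph{vanishing line bundle}.

\begin{proposition}\label{line}
The subbundle $V$ is holomorphic. The holomorphic section $\Theta$ of $V^{-2}K$
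defined by $\xi\otimes\xi\mapsto\vp\xi\wedge\xi$ vanishes exactly at the knots,
to the order of the knot. In particular $V$ is not $\vp$-invariant.
\end{proposition}

\begin{proof}
Let $S$ be the matrix of a parallel holomorphic frame of determinant one. Then
$S=XC$ for a continuous matrix $C=C(z)$, and in the holomorphic frame $V$ is the
kernel of the nonzero row $(C_{11},C_{12})$. By Lemma \ref{ode},
\[
e^{-U/2}(S_{11},S_{12})\to(C_{11},C_{12})\quad\text{locally uniformly as }y\to0.
\]
Suppose that $C_{11}\ne0$ near $p$; the other case is symmetric. From
$\pa_{\bar z}S=-A_{\bar z}S$ and $\det S=1$ we get
\[
\pa_{\bar z}\Bigl(\frac{S_{12}}{S_{11}}\Bigr)=-\frac{(A_{\bar z})_{12}}{S_{11}^2}
=O(y^{\ep-1}e^{-U})=O(y^\ep),
\]
because the model connection is diagonal. So the uniform limit $C_{12}/C_{11}$
is weakly holomorphic, and hence holomorphic. This proves the first claim. A
holomorphic frame of $V$ is a continuous nowhere zero multiple of $\ell$, so the
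others follow from \eqref{normal}.
\end{proof}

\begin{definition}[\cite{HM1}]
A solution whose Higgs bundle is \eqref{real} is \emph{compatible} with the
$SL(2,\RR)$ structure if $V=L$ or $V=L^{-1}$.
\end{definition}

\section{Existence of Solutions}

\subsection{Barriers}
We recall the classical method of sub- and supersolutions \cite{Sat}. Only
smooth barriers are needed.

\begin{lemma}\label{barrier}
Let $N(u)=-\Delta u+F(x,u)$ on $\Si\times\RP$ or $\CC\times\RP$, where $F$ is
smooth and nondecreasing in $u$. Let $\hu$ and $\omega\ge0$ be smooth functions
with $|N(\hu)|\le-\Delta\omega$. Then $N(u)=0$ has a smooth solution with
$|u-\hu|\le\omega$.
\end{lemma}

\begin{proof}
Put $u^\pm=\hu\pm\omega$. Monotonicity of $F$ gives $N(u^-)\le0\le N(u^+)$. On a
compact smooth domain, choose $\Lambda>0$ exceeding $\pa_uF$ for
$u^-\le u\le u^+$. Starting from $u_0=u^-$, solve
$(\Lambda-\Delta)u_{k+1}=\Lambda u_k-F(x,u_k)$ with boundary values $u^-$. By
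the maximum principle the $u_k$ increase and stay below $u^+$, so they converge
to a solution in the interior. Now exhaust the manifold by such domains and use
interior estimates to extract a convergent subsequence.
\end{proof}

\subsection{The approximate solution}
Fix a stable pair \eqref{real} with $\alpha\not\equiv0$. The degree of $L$ may
have either sign. We look for a metric $H=\diag(he^u,h^{-1}e^{-u})$, where
$H_\infty=\diag(h,h^{-1})$. The functions $|\alpha|=|a|h/g_0$ and
$|\beta|=|b|/(hg_0)$ are globally defined. Since $w=\log h$ solves
\eqref{local}, the equation for $u$ is
\begin{equation}\label{scalar}
N(u):=-\Delta u+F(x,u)=0,\qquad
F=|\alpha|^2(e^{2u}-1)+|\beta|^2(1-e^{-2u}),
\end{equation}
and $F$ is nondecreasing in $u$.

Let $\sum n_jp_j$ be the divisor of $\alpha$, and let $z_j$ be the coordinate at
$p_j$. Choose cutoff functions $\chi_j$ on $\Si$, equal to $1$ near $p_j$ and
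supported in disjoint coordinate discs. Choose a cutoff function $\tau(y)$ equal
to $1$ for $y\le1$ and to $0$ for $y\ge2$. Define
\begin{equation}\label{uhat}
\hu=\tau(y)\Bigl(-\log(y|\alpha|)+\sum_j\chi_jW_{n_j}(z_j,y)\Bigr).
\end{equation}
The logarithmic singularities over the $p_j$ cancel, so $\hu$ is smooth for
$y>0$.

\begin{lemma}\label{error}
We have $|N(\hu)|\le C/y$ for $y\le2$, and $N(\hu)=0$ for $y\ge2$.
\end{lemma}

\begin{proof}
The second claim is $N(0)=0$. For the first it suffices, by compactness, to work
near a point $(p,0)$. Let $n\ge0$ be the order of $\alpha$ at $p$, choose the
frame of $L$ so that $a=z^n$, and set
\[
u_p=-\log(y|\alpha|)+W_n=U_n+\log(g_0/h).
\]
Then $|\alpha|^2e^{2u_p}=|z|^{2n}e^{2U_n}$. By \eqref{modeleq}, \eqref{facts}
and $g_0(0)=1$,
\[
N(u_p)=(1-g_0^{-2})\Delta_0U_n+O(1)=O(|z|R^{-2})+O(1)=O(1/y).
\]
Near $(p,0)$ we have $\hu=u_p+\eta$, where $\eta$ is smooth up to $y=0$ and
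$O(y^2)$. In fact $\eta=0$ if $p$ is one of the $p_j$, and
$\eta=\sum\chi_jW_{n_j}$ otherwise. Since $|\alpha|^2e^{2u_p}\le y^{-2}$ and
$e^{-2u_p}$ is bounded, $N(\hu)-N(u_p)$ is bounded.
\end{proof}

\subsection{The exact solution}

\begin{theorem}\label{exist}
Let \eqref{real} be stable, with $\alpha\not\equiv0$. There is a solution of
\eqref{EBE} with this Higgs bundle which converges as $y\to\infty$, satisfies
the generalized Nahm pole condition with knot divisor that of $\alpha$, and has
$V=L$.
\end{theorem}

\begin{proof}
The function $\omega=M(1-e^{-\sqrt y})$ satisfies
\[
-\Delta\omega=\tfrac14Me^{-\sqrt y}\bigl(y^{-1}+y^{-3/2}\bigr).
\]
By Lemma \ref{error} this exceeds $|N(\hu)|$ when $M$ is large. So
Lemma \ref{barrier} gives a solution $u=\hu+v$ of \eqref{scalar} with
$|v|\le M\min(1,\sqrt y)$. It remains to check the two ends.

\emph{The end $y\to0$.} Here $\Delta v=N(\hu)+F(x,\hu+v)-F(x,\hu)=O(y^{-3/2})$.
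The interior gradient estimate on balls of radius $y/2$ gives
$|\na v|=O(y^{-1/2})$. In the notation of the last proof,
\[
w=\log h+u=U_n+\log g_0+\eta+v.
\]
Inserting this in \eqref{fields} gives Definition \ref{bc} with $\ep=1/2$.
Schauder estimates on the same balls give $|\na^kv|=O(y^{1/2-k})$ for all $k$,
which bounds the derivatives of the errors. The holomorphic frame of $L$ has
norm $e^{-w/2}\to0$, so $V=L$.

\emph{The end $y\to\infty$.} For $y\ge2$ we have $|u|\le M$, and hence
$uF(x,u)\ge c|\alpha|^2u^2$ with $c>0$. Let $m(y)=\int_\Si u^2$. Then
\[
\tfrac12m''\ge\int_\Si u\,\pa_y^2u
\ge\int_\Si\bigl(|d_\Si u|^2+c|\alpha|^2u^2\bigr)\ge\lambda m,
\]
where $\lambda>0$ because $\alpha\not\equiv0$. Thus $m$ is bounded and convex,
hence nonincreasing, and the inequality forces its limit to be $0$. By interior
estimates, $u\to0$ with all derivatives. So the fields converge to those of
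$H_\infty$.
\end{proof}

\section{Uniqueness}

Consider two solutions, on bundles $E$ and $E'$. An \emph{intertwiner} is a
bundle map $s:E\to E'$ of determinant one such that $\MD_i's=s\MD_i$ for
$i=1,2,3$. The function $|s|^2=\operatorname{Tr}s^*s$ is at least $2$, with
equality exactly where $s$ is unitary. A unitary intertwiner is an $SU(2)$ gauge
equivalence, since the $\MD_i$ and the metric determine the fields.

\subsection{The norm of an intertwiner}
The following is Donaldson's inequality \cite{Don} in the present setting;
compare \cite[\S5]{HM1}.

\begin{lemma}\label{subharmonic}
If $s$ is an intertwiner, then $\Delta|s|^2\ge0$.
\end{lemma}

\begin{proof}
The induced fields on $\operatorname{Hom}(E,E')$ satisfy \eqref{moment}, and the
induced operators $\MD_i$ annihilate $s$. Applying $\na_2-i\na_3$ to $\MD_1s=0$
and $\na_y$ to $\MD_3s=0$ gives
\[
(\na_2^2+\na_3^2)s=-iF_{23}s,\qquad \na_y^2s=-(\na_y\psi)s+\psi^2s.
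\]
Together with \eqref{moment} and $\vp_zs=0$, these yield
\[
\tfrac12\Delta|s|^2=|\na s|^2+\tfrac12g_0^{-2}|\vp_z^*s|^2+|\psi s|^2.\qedhere
\]
\end{proof}

\subsection{The boundary value of an intertwiner}

\begin{lemma}\label{boundary}
Suppose that both solutions satisfy the generalized Nahm pole condition, and
that $s$ is an intertwiner with $sV=V'$. Then $|s|^2\to2$ as $y\to0$, locally
uniformly in $z$.
\end{lemma}

\begin{proof}
By Proposition \ref{line}, the two solutions have the same order $n$ at any
point $p$. Let $X$ and $X'$ be the frames of Lemma \ref{ode}. Since $s$ is
parallel, $s=X'CX^{-1}$ for a continuous matrix $C=C(z)$ of determinant one.
The condition $sV=V'$ says that $C_{12}=0$ and $s\ell=C_{22}\ell'$. Then
\eqref{normal} gives $C_{22}^2z^n=z^n$. By continuity $C_{11}=C_{22}=\pm1$, even
at $z=0$. Hence
\[
s=G'\mat{\pm1}{0}{e^{-U_n}C_{21}}{\pm1}G^{-1}\longrightarrow\pm1
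\]
uniformly near $p$. The frames of Definition \ref{bc} are unitary, so the claim
follows.
\end{proof}

\begin{theorem}\label{unique}
Two solutions which satisfy the generalized Nahm pole condition and converge as
$y\to\infty$ are $SU(2)$ gauge equivalent if and only if their triples
$(\ME,\vp,V)$ are isomorphic.
\end{theorem}

\begin{proof}
A gauge equivalence clearly identifies the triples. Conversely, let $s_1$ be an
isomorphism of triples, scaled to have determinant one. Then
$s_y=T_y's_1T_y^{-1}$ is an intertwiner. By Lemma \ref{infinity} there is a
sequence $y_k\to\infty$ along which $s_{y_k}$ converges uniformly to an
isomorphism, of determinant one, between the limiting Higgs bundles. This limit
is unitary, by the uniqueness in Theorem \ref{hitchin}. So $|s|^2\to2$ uniformly
on $\Si\times\{y_k\}$, and also as $y\to0$ by Lemma \ref{boundary}.
Lemma \ref{subharmonic} and the maximum principle now give $|s|^2\le2$
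everywhere. Thus $s$ is unitary.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(i) If there are no knots, $\Theta$ is nowhere zero. Then $V^2\cong K$, and
$\vp$ embeds $VK^{-1}\cong V^{-1}$ in $\ME$ as a complement to $V$. Since
$\vp^2=-\det\vp$ is scalar, $\vp$ maps this complement into $VK$. So $(\ME,\vp)$
has the form \eqref{real} with $L=V$ and $\alpha=1$, and $I_{\NP}$ takes values
in $\MM^{\Hit}$. Every point of $\MM^{\Hit}$ is attained, by
Theorem \ref{exist}.

In $K^{-1/2}\oplus K^{1/2}$, a line subbundle other than $K^{1/2}$ projects
nontrivially to $K^{-1/2}$ and so has negative degree. Since $\deg V=g-1$, the
Higgs bundle determines $V$. Theorem \ref{unique} then shows that $I_{\NP}$ is
injective.

(ii) Stability and $\deg L\ge0$ imply $\alpha\not\equiv0$. The section $\alpha$
has a zero because we are outside $\MM^{\Hit}$, and $\beta$ has a zero because
$\deg L^2K>0$. Theorem \ref{exist} gives an element of the fibre with $V=L$. If
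$\beta\not\equiv0$, we may apply that theorem with the summands exchanged, which
gives an element with $V=L^{-1}$ and knots at the zeros of $\beta$. If
$\beta\equiv0$, then $L^{-1}$ is $\vp$-invariant, and Proposition \ref{line}
rules out $V=L^{-1}$.

By Theorem \ref{unique}, each choice of $V$ accounts for at most one element of
the fibre. The two choices give different elements, because the automorphisms of
$(\ME,\vp)$ are scalars and cannot carry $L$ to $L^{-1}$. \qed

\begin{remark}
Theorem \ref{unique} uses neither the $SL(2,\RR)$ structure nor compatibility.
It therefore also recovers the rank two case of the uniqueness theorem of
\cite{HM2}.
\end{remark}

\section{Knot Singularities on $\CC\times\RP$}

We now prove Theorem \ref{plane}. Here $g_0=1$, $\vp=P\mathsf e\,dz$ and
$H=\diag(e^u,e^{-u})$, so that \eqref{local} reads
$N(u):=-\Delta u+|P|^2e^{2u}=0$.

\subsection{Existence}
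Let $\theta_j=n_j/d$, and take cutoff functions $\chi_j$ as before. Set
\begin{align*}
u^0&=-\log(y|P|)+\sum_j\chi_jW_{n_j}(z-p_j,y),\\
u^\infty&=\sum_j\theta_jU_d(z-p_j,y)=-\log(y|P|)+\sum_j\theta_jW_d(z-p_j,y).
\end{align*}
Let $\hu=\kappa u^0+(1-\kappa)u^\infty$, where $\kappa\in C_c^\infty(\RR^3)$
equals $1$ near each $(p_j,0)$. Near any boundary point $(p,0)$ we again have
$\hu=u_p+\eta$, with $\eta$ smooth and $O(y^2)$. This time
$u_p=-\log(y|P|)+W_n(z-p,y)$ is an exact solution, where $n$ is the order of $P$
at $p$. So $N(\hu)$ is bounded on bounded sets.

To estimate it for large $R$, write $|z|^{2d}/\rho_d^2=1+y^2Q(z,y)$, where $Q$
is smooth on $\RR^3\setminus\{0\}$ and homogeneous of degree $-2$. With
$q_j=1+y^2Q(z-p_j,y)$, equation \eqref{modeleq} gives
\[
N(u^\infty)=y^{-2}\Bigl(\prod_jq_j^{\theta_j}-\sum_j\theta_jq_j\Bigr).
\]
Both means lie between $\min q_j$ and $\max q_j$. Hence
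\[
|N(u^\infty)|\le\max_{i,j}|Q(z-p_i,y)-Q(z-p_j,y)|=O(R^{-3}).
\]
Altogether $|N(\hu)|\le CR_1^{-3}$, where $R_1^2=|z|^2+(y+1)^2$.

The function $1/R_1$ is harmonic and decreasing in $y$. So
$\omega=M\sqrt y/R_1$ satisfies
\[
-\Delta\omega\ge\tfrac14My^{-3/2}R_1^{-1}\ge\tfrac14MR_1^{-5/2}\ge|N(\hu)|
\]
for large $M$. Lemma \ref{barrier} gives a solution with
$|u-\hu|\le M\min(\sqrt y,R_1^{-1/2})$. The boundary condition at $y=0$ follows
from the gradient estimate, exactly as in Theorem \ref{exist}. Finally
$u^\infty-U_d=O(1/R)$, so $u-U_d=O(R^{-1/2})$ as $R\to\infty$.

\subsection{Uniqueness}
Proposition \ref{line} and Lemmas \ref{subharmonic} and \ref{boundary} are local
in $z$, so they apply here. Let $u$ be any solution as in Theorem \ref{plane}.
Its vanishing line bundle is not invariant, so for generic $z$ it is spanned by
a vector $(\xi,1)$. The squared norm of this vector is at least $e^{-u}$, which
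is the squared norm of $(0,1)$. Hence $V$ is the second summand.

For two such solutions $u$ and $u'$, the identity map is thus an intertwiner
which preserves $V$. Its squared norm $2\cosh(u-u')$ is subharmonic, and it
tends to $2$ both as $y\to0$ and as $R\to\infty$. By the maximum principle,
$u=u'$. \qed

\end{document}
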